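\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ac}{\mathrm{ac}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\intt}{\mathop{\mathrm{int}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\title{An elementary proof of orthonormal Strichartz estimates\\
for dispersive equations with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

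\begin{abstract}
We give an elementary proof of Hoshiya's orthonormal Strichartz estimates for
higher order Schr\"odinger operators with potentials, in the full range of
exponents. The potential enters only through a bound on the quadratic variation
of a single solution in the interaction picture. Bessel's inequality and a
geometric series then carry the free estimate over to the perturbed flow, without
the duality principle or any theorem on Schatten spaces. The same argument proves
his estimates for the magnetic Klein-Gordon and massive Dirac equations without
microlocal analysis, and with at most one derivative on the potentials.
\end{abstract}

\section{Introduction}

In this paper we simplify the proofs of the principal estimates of Hoshiya
\cite{Ho2}. For a strongly continuous family of bounded operators $U(t)$ from a
Hilbert space $\cK$ to $L^2(\R^d)$, an orthonormal Strichartz estimate is a bound
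\begin{align}\label{OS}
\left\| \sum_{n} \nu_n |U(t) f_n|^2 \right\|_{L^{q/2}_t L^{r/2}_x}
\le C \|\nu\|_{\ell^\beta}
\end{align}
valid for all orthonormal systems $\{f_n\}$ in $\cK$ and all $\nu \in \ell^\beta$.
For $U(t)=e^{it\Delta}$ such bounds go back to Frank-Lewin-Lieb-Seiringer
\cite{FLLS} and Frank-Sabin \cite{FS}. Bez-Lee-Nakamura \cite{BLN} treated other
free flows, and general time-independent potentials were added in \cite{Ho1} and
\cite{Ho2}. The main theorem of \cite{Ho2} is stated in terms of the points
\[
O=(0,0),\quad A_{d/2}=\left(\tfrac{d-1}{2(d+1)},\tfrac{d}{2(d+1)}\right),\quad
C=\left(\tfrac12,0\right),\quad D=\left(0,\tfrac12\right),\quad
E_{d/2}=\left(\tfrac{d-2}{2d},\tfrac12\right).
\]

\begin{thm}[{\cite[Theorem 1.1]{Ho2}}]\label{main}
Let $m\in\N$, $m<d/2$ and $H=(-\Delta)^m+V$, where $V$ is real and
$|V(x)|\lesssim\langle x\rangle^{-2m-\epsilon}$ for some $\epsilon>0$. Suppose
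that $H$ has no eigenvalue in $[0,\infty)$ and no resonance at zero. Let
$d/2=d/r+2m/q$. Then $U(t)=e^{-itH}P_{\ac}(H)$ satisfies \eqref{OS} with
$\cK=L^2(\R^d)$ in each of the following cases.
\begin{enumerate}
\item $(1/r,1/q)\in\intt(OA_{d/2}C)$ and $d/(2\beta)=1/q+d/r$.
\item $(1/r,1/q)\in\intt(ODE_{d/2}A_{d/2})$ and $\beta<q/2$.
\end{enumerate}
\end{thm}

The proof in \cite{Ho2} starts from two known facts: the estimate for $V=0$
\cite{BLN}, and the local decay of a single solution \cite{MY}. We start from the
same two facts. The problem is to combine them, since the Duhamel terms of
orthonormal data are neither free solutions nor orthogonal to each other. In
\cite{Ho2} this is done by a perturbation theorem from \cite{Ho1}. That theorem
converts \eqref{OS} into a Schatten norm bound by the duality principle of
\cite{FS}. Following Hadama \cite{Ha}, it then removes the time ordering by the
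Gohberg-Krein theorem on triangular truncation \cite{GK}. Borie-Hadama-Sabin
\cite{BHS} treat time-dependent potentials by a related method. They also pass to
the dual form and factorize the Duhamel operator, and they then apply
Christ-Kiselev lemmas which they prove for Schatten operators on $L^2_{t,x}$.

We estimate the left-hand side of \eqref{OS} directly. Bessel's inequality shows
that \eqref{OS} improves itself: if $f_n$ is replaced by $Kf_n$ for a contraction
$K$, the right-hand side may be replaced by
\[
C\Big(\sum_n |\nu_n|^\beta\,\|Kf_n\|^2\Big)^{1/\beta}.
\]
Whatever $\beta$ is, the sum is quadratic in $K$ and involves one function at a
time. We take for $K$ the increments of $e^{it(-\Delta)^m}e^{-itH}P_{\ac}(H)$,
whose squared norms on each vector are summable by local decay. What remains is a
geometric series with ratio $2^{1/q-1/(2\beta)}$. It converges because
$\beta<q/2$ throughout Theorem \ref{main}, also for the exponent in case 1.

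The gain is larger for the Klein-Gordon and Dirac equations, where the data are
orthonormal in $H^s$. There \cite{Ho2} constructs pseudodifferential parametrices
for fractional powers of the perturbed operator, and so assumes $C^\infty$
potentials. Our condition on single solutions can be interpolated, so we need
only check it for $s=0$ and $s=1$. We use the following exponents.

\begin{assump}\label{exponents}
Let $d\ge3$, $\kappa\in\{d,d-1\}$, $2<q\le\infty$ and
\[
\frac2q=\kappa\left(\frac12-\frac1r\right),\qquad
s=\frac{\kappa+2}{2}\left(\frac12-\frac1r\right).
\]
Let $\beta=\frac{2r}{r+2}$ if $r<\frac{2(\kappa+1)}{\kappa-1}$, and let
$1\le\beta<q/2$ otherwise.
\end{assump}

These are the four cases of \cite[Corollary 1.9]{Ho2}. The endpoint $q=2$ is
listed there, but its range of $\beta$ is empty.

\begin{thm}\label{KG}
Let $d,q,r,s,\beta$ be as in Assumption \ref{exponents}. Let
$H=(-i\nabla+A)^2+V$, where $A\in C^1(\R^d;\R^d)$, $V$ is real and
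\[
|A(x)|+|\nabla A(x)|+|V(x)|\lesssim\langle x\rangle^{-2-\epsilon}
\]
for some $\epsilon>0$. Suppose that $H\ge0$ and that $H$ has no eigenvalue or
resonance at zero. Then $U(t)=e^{-it\sqrt{H+1}}$ satisfies \eqref{OS} with
$\cK=H^s(\R^d)$.
\end{thm}

For the next statement, let $\alpha_0,\dots,\alpha_3$ be Hermitian $4\times4$
matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, and read
$|\cdot|$ in \eqref{OS} as the norm of $\C^4$.

\begin{thm}\label{Dirac}
Let $q,r,s,\beta$ be as in Assumption \ref{exponents} with $d=3$. Let
$H=-i\sum_{k=1}^3\alpha_k\partial_k+\alpha_0+V$, where $V$ is a $C^1$ Hermitian
matrix potential with
\[
|V(x)|\le\delta\langle x\rangle^{-2},\qquad
|\nabla V(x)|\lesssim\langle x\rangle^{-2}.
\]
If $\delta>0$ is small enough, then $U(t)=e^{-itH}$ satisfies \eqref{OS} with
$\cK=H^s(\R^3;\C^4)$.
\end{thm}

Theorem \ref{KG} contains \cite[Corollary 1.9]{Ho2}, because the condition
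$\sigma(H)=\sigma_{\ac}(H)$ imposed there implies $H\ge0$. Theorem \ref{Dirac}
contains the estimate in \cite[Theorem 1.10]{Ho2}.

The individual tools have earlier sources. Deriving Strichartz estimates from
Kato smoothing \cite{K} is the method of Rodnianski-Schlag \cite{RS}. Our
subdivision of time is that of Christ-Kiselev \cite{CK}, in the form used for the
embedding $V^p\subset U^q$ by Koch-Tataru \cite{KT} and Hadac-Herr-Koch
\cite{HHK}. For $\beta=1$, Theorem \ref{transfer} below is the familiar
transference of Strichartz estimates to $V^2$. The computation in Lemma
\ref{bessel} is the finite rank case of Jensen's trace inequality (see
\cite{BK}), and interpolation between $L^2$ and $H^1$ is also used in \cite{Ha}.
What we add is that the single-function $V^2$ bound already suffices for
orthonormal systems, with no loss in $\beta$.

Section 2 contains the abstract perturbation theorem and the proof of Theorem
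\ref{main}. Theorems \ref{KG} and \ref{Dirac} are proved in Section 3.

\subsubsection*{\textbf{Notations}}
\begin{itemize}
\item We write $\langle x\rangle=(1+|x|^2)^{1/2}$,
$\langle D\rangle=(1-\Delta)^{1/2}$ and
$\|f\|_{H^s}=\|\langle D\rangle^sf\|_2$. All norms in $t$ are taken over $\R$.
\item $\cB(\cH,\cK)$ is the space of bounded operators between Hilbert spaces
$\cH$ and $\cK$.
\item For a self-adjoint $H$, $P_{\ac}(H)$ is its absolutely continuous spectral
projection. An operator $Y$ is called $H$-smooth if
$\int_\R\|Ye^{-itH}f\|^2dt\lesssim\|f\|^2$.
\end{itemize}

\section{Higher order Schr\"odinger equation}

\subsection{\textbf{Abstract perturbation theorem}}

\begin{defn}
For $v:\R\to\cK$ we set
\begin{align}\label{V2}
\|v\|_{V^2}^2=\sup_{J\ge0,\ t_0<\dots<t_J}
\Big(\|v(t_0)\|^2+\sum_{j=1}^J\|v(t_j)-v(t_{j-1})\|^2\Big).
\end{align}
We call $\Omega:\R\to\cB(\cH,\cK)$ a \emph{$V^2$-family} if, for some $M$, we have
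$\|\Omega(\cdot)f\|_{V^2}\le M\|f\|$ for every $f\in\cH$.
\end{defn}

Taking $J=0$ gives $\|\Omega(t)\|\le M$. It is enough to check the bound for $f$
in a dense set, since each sum in \eqref{V2} is continuous in $f$.

\begin{thm}\label{transfer}
Let $1\le\beta<q/2\le\infty$ and $2\le r<\infty$. If $U(t)$ satisfies \eqref{OS}
for orthonormal systems in $\cK$ and $\Omega:\R\to\cB(\cH,\cK)$ is a
$V^2$-family, then $U(t)\Omega(t)$ satisfies \eqref{OS} for orthonormal systems
in $\cH$, with the same $q,r,\beta$.
\end{thm}

The proof uses one lemma.

\begin{lemma}\label{bessel}
Suppose that $U(t)$ satisfies \eqref{OS} with $\beta\ge1$. Let $\{f_n\}$ be a
finite orthonormal system in $\cH$, let $\nu_n\ge0$, and let $K\in\cB(\cH,\cK)$
with $\|K\|\le1$. Then
\[
\left\|\sum_n\nu_n|U(t)Kf_n|^2\right\|_{L^{q/2}_tL^{r/2}_x}
\le C\Big(\sum_n\nu_n^\beta\|Kf_n\|^2\Big)^{1/\beta}.
\]
\end{lemma}

\begin{proof}
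Diagonalize the nonnegative finite rank operator
\[
\gamma=\sum_n\nu_n|Kf_n\rangle\langle Kf_n|=\sum_j\mu_j|e_j\rangle\langle e_j|,
\]
with $\{e_j\}$ an orthonormal basis of the span of the $Kf_n$. Expanding each
$Kf_n$ in this basis gives $\sum_n\nu_n|U(t)Kf_n|^2=\sum_j\mu_j|U(t)e_j|^2$. By
Bessel's inequality, $\sum_n|\langle Kf_n,e_j\rangle|^2\le\|K^*e_j\|^2\le1$.
Hence H\"older's inequality yields
\[
\mu_j^\beta=\Big(\sum_n\nu_n|\langle Kf_n,e_j\rangle|^2\Big)^\beta
\le\sum_n\nu_n^\beta|\langle Kf_n,e_j\rangle|^2 .
\]
Thus $\sum_j\mu_j^\beta\le\sum_n\nu_n^\beta\|Kf_n\|^2$, and we apply \eqref{OS}
to $\{e_j\}$ and $\{\mu_j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By homogeneity and monotone convergence we may assume that $C=M=1$, that
$\{f_n\}$ is finite, and that $\nu_n>0$ and $\sum_n\nu_n^\beta=1$. For a family
$S(t)\in\cB(\cH,\cK)$ put
\[
N(S)=\left\|\Big(\sum_n\nu_n|U(t)S(t)f_n|^2\Big)^{1/2}\right\|_{L^q_tL^r_x}.
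\]
This quantity obeys the triangle inequality, and we have to show
$N(\Omega)\lesssim1$.

\noindent (step1) We approximate $\Omega$ by step functions. Let $\omega_n(t)$ be
the supremum in \eqref{V2} for $v=\Omega(\cdot)f_n$, restricted to sequences with
$t_J=t$, and set $\omega=\sum_n\nu_n^\beta\omega_n$. Then $0\le\omega\le1$.
Appending $t$ to a sequence which ends at $t'<t$, we find
\begin{align}\label{control}
\sum_n\nu_n^\beta\|(\Omega(t)-\Omega(t'))f_n\|^2\le\omega(t)-\omega(t').
\end{align}
In particular $\omega$ is nondecreasing. For $k\ge0$, divide $[0,1]$ into the
$2^k$ intervals $[j2^{-k},(j+1)2^{-k})$, the last one taken closed, and let
$\cP_k$ consist of their nonempty preimages under $\omega$. Then $\cP_k$ is a
partition of $\R$ into at most $2^k$ intervals (possibly points), and
$\cP_{k+1}$ refines $\cP_k$. Choose a point $t_I$ in each $I\in\cP_k$ and set
$\Omega_k(t)=\Omega(t_I)$ for $t\in I$. By \eqref{control},
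$\Omega_k(t)f_n\to\Omega(t)f_n$ as $k\to\infty$ for all $t$ and $n$.

\noindent (step2) We sum the differences. Since $\Omega_0$ is a constant
contraction, Lemma \ref{bessel} gives $N(\Omega_0)\le1$. Let $k\ge1$. On
$I\in\cP_k$, the difference $\Omega_k-\Omega_{k-1}$ equals the constant operator
$K_I=\Omega(t_I)-\Omega(t_{I'})$, where $I\subset I'\in\cP_{k-1}$. Both $t_I$
and $t_{I'}$ lie in $I'$, so
\[
\|K_I\|\le2,\qquad \sum_n\nu_n^\beta\|K_If_n\|^2\le2^{1-k}
\]
by \eqref{control}. Lemma \ref{bessel} applied to $K_I/2$ gives
$N(K_I)\le2\cdot2^{-k/(2\beta)}$. As there are at most $2^k$ intervals,
\[
N(\Omega_k-\Omega_{k-1})\le2^{k/q}\max_{I\in\cP_k}N(K_I)
\le2\cdot2^{-k(\frac1{2\beta}-\frac1q)}.
\]
For each $t$ we have $U(t)\Omega_k(t)f_n\to U(t)\Omega(t)f_n$ in $L^2_x$. By
Fatou's lemma, first in $x$ and then in $t$,
\[
N(\Omega)\le\liminf_{k\to\infty}N(\Omega_k)
\le1+2\sum_{k\ge1}2^{-k(\frac1{2\beta}-\frac1q)},
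\]
and the series converges because $2\beta<q$.
\end{proof}

Smooth operators produce $V^2$-families by the following standard observation.

\begin{lemma}\label{duhamel}
Let $H_0$ be self-adjoint on $\cK$ and let $Y$ be bounded and $H_0$-smooth. If
$v\in C^1(\R;\cK)$ and $v'(t)=e^{itH_0}Y^*F(t)$, then
$\|v\|_{V^2}\lesssim\|v(0)\|+\|F\|_{L^2_t\cK}$.
\end{lemma}

\begin{proof}
For $a<b$ and a unit vector $g$, the Cauchy-Schwarz inequality gives
\[
|\langle v(b)-v(a),g\rangle|^2
=\left|\int_a^b\langle F(t),Ye^{-itH_0}g\rangle\,dt\right|^2
\lesssim\int_a^b\|F(t)\|^2dt .
\]
Take the supremum over $g$. This bounds $\|v(t_0)-v(0)\|$ and, after adding over
the intervals $[t_{j-1},t_j]$, the sum in \eqref{V2}.
\end{proof}

\subsection{\textbf{Very short range potentials}}

We quote the two facts mentioned in Section 1. Resonances are understood as in
\cite{MY}.

\begin{proposition}\label{inputs}
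Let $m\ge2$ and $H_0=(-\Delta)^m$, and let $H,q,r,\beta$ be as in Theorem
\ref{main}.
\begin{enumerate}
\item[(1)] {\rm(\cite[Theorem 14]{BLN})} $U(t)=e^{-itH_0}$ satisfies \eqref{OS}
with $\cK=L^2(\R^d)$.
\item[(2)] {\rm(\cite[Theorem 1.1]{MY})}
$\||x|^{-m}e^{-itH}P_{\ac}(H)f\|_{L^2_tL^2_x}\lesssim\|f\|_2$, and the same holds
for $H_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Both open regions lie in $\{d/r+2/q<d/2\}$, so necessarily $m\ge2$. Next we check
that $1\le\beta<q/2$. In case 2 we have $q>2$, and we may increase $\beta$ so
that $\beta\ge1$. In case 1 we have $d/(2\beta)\le2m/q+d/r=d/2$ and
\[
\frac d{2\beta}-\frac dq=\frac dr-\frac{d-1}q>0,
\]
since this linear function of $(1/r,1/q)$ vanishes at $O$ and $A_{d/2}$ and is
positive at $C$.

Set $w=\langle x\rangle^{-m}$ and $\Omega(t)=e^{itH_0}e^{-itH}P_{\ac}(H)$. For
$f\in D(H)=D(H_0)$,
\[
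\frac{d}{dt}\Omega(t)f=e^{itH_0}wF(t),\qquad F(t)=-iw^{-1}Ve^{-itH}P_{\ac}(H)f .
\]
Since $|w^{-1}V|\lesssim w\le|x|^{-m}$, Proposition \ref{inputs} (2) shows that
$w$ is $H_0$-smooth and that $\|F\|_{L^2_tL^2_x}\lesssim\|f\|_2$. By Lemma
\ref{duhamel}, $\Omega$ is a $V^2$-family. Now Proposition \ref{inputs} (1) and
Theorem \ref{transfer} give \eqref{OS} for
$e^{-itH_0}\Omega(t)=e^{-itH}P_{\ac}(H)$.
\end{proof}

\begin{remark}
The abstract theorem of \cite{Ho1} allows every $\beta\in(1,\infty)$. So, unlike
Theorem \ref{transfer}, it also applies to estimates with $\beta=q/2$, such as
those recently obtained for $e^{it\Delta}$ in \cite{HT}. That exponent does not
occur in the theorems of Section 1.
\end{remark}

\section{Klein-Gordon and Dirac equations}

Throughout this section $q,r,s,\beta$ are as in Assumption \ref{exponents}. Since
$\kappa\ge2$ and $q>2$, we have $r<\infty$ and
$0\le s=\frac{\kappa+2}{\kappa q}<1$. Moreover $1\le\beta<q/2$, because
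\[
\frac{r+2}{2r}-\frac2q=\frac{\kappa+1}r-\frac{\kappa-1}2>0
\qquad\text{for } r<\frac{2(\kappa+1)}{\kappa-1}.
\]
Therefore Theorem \ref{transfer} applies to the following free estimate.

\begin{proposition}[{\cite[Theorems 6 and 7]{BLN}}]\label{freeKG}
$U(t)=e^{\mp it\langle D\rangle}$ satisfies \eqref{OS} with $\cK=H^s(\R^d)$.
\end{proposition}

The next lemma takes the place of the parametrix constructions.

\begin{lemma}\label{interp}
If $\Omega$ is a $V^2$-family both on $L^2$ and on $H^1$ (of scalar or
$\C^4$-valued functions), then it is a $V^2$-family on $H^s$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
For fixed $t_0<\dots<t_J$, the linear map
\[
f\mapsto\big(\Omega(t_0)f,\ \Omega(t_1)f-\Omega(t_0)f,\ \dots,\
\Omega(t_J)f-\Omega(t_{J-1})f\big)
\]
is bounded from $H^s$ to $\ell^2(H^s)$ for $s=0$ and $s=1$, uniformly in $J$ and
the $t_j$. Complex interpolation gives the same for $0<s<1$.
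\end{proof}

\subsection{\textbf{Klein-Gordon equation}}

Let $H$ be as in Theorem \ref{KG}. We set
\[
B=\sqrt{H+1},\qquad B_0=\langle D\rangle,\qquad Q=H+\Delta,\qquad
w=\langle x\rangle^{-1-\epsilon/2}.
\]
The first order differential operator $Q$ is symmetric on $H^1$ and satisfies
\begin{align}\label{Q}
|Qu|\lesssim w^2(|u|+|\nabla u|).
\end{align}
Hence $D(B^2)=H^2$ and $D(B)=H^1$, with $\|Bu\|_2\approx\|u\|_{H^1}$. By
Erdo\u{g}an-Goldberg-Schlag \cite[Theorem 1.2]{EGS}, $H$ is purely absolutely
continuous on $[0,\infty)$ and
\begin{align}\label{LAP}
\|w(H-E-i0)^{-1}w\|_{L^2\to L^2}\lesssim(1+E)^{-1/2},\qquad E\ge0 .
\end{align}
Our bound on $\nabla A$ implies their regularity hypothesis, as they note after
their Theorem 1.1. From \eqref{LAP} we deduce local energy decay in the usual way
(compare \cite{D}).

\begin{lemma}\label{LED}
For $u(t)=e^{-itB}f$ we have
\[
\|wu\|_{L^2_tL^2_x}\lesssim\|f\|_2,\qquad
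\|w^{-1}Qu\|_{L^2_tL^2_x}\lesssim\|f\|_{H^1}.
\]
The same bounds hold for $u(t)=e^{-itB_0}f$.
\end{lemma}

\begin{proof}
Stone's formula and \eqref{LAP} give, for $1\le a<b$,
\[
\|\mathbf{1}_{[a,b]}(B)wg\|_2^2
\lesssim\|g\|_2^2\int_{a^2-1}^{b^2-1}\frac{dE}{\sqrt{1+E}}=2(b-a)\|g\|_2^2 .
\]
By Kato's criterion (\cite{K}, \cite[Theorem XIII.25]{ReS}), this bound on the
spectral projections is equivalent to the $B$-smoothness of $w$, which is the
first estimate.

For the second, we may assume $f\in H^2$ by density. Then
$u_{tt}=\Delta u-u-Qu$. Integrating by parts and using \eqref{Q} and
$|\nabla(w^2)|\lesssim w^2$, we get
\begin{align*}
\frac d{dt}\re\langle u_t,w^2u\rangle
&=\|wu_t\|_2^2-\|w\nabla u\|_2^2-\re\langle\nabla u,u\nabla(w^2)\rangle
-\re\langle u+Qu,w^2u\rangle\\
&\le\|wu_t\|_2^2-\tfrac12\|w\nabla u\|_2^2+c\|wu\|_2^2
\end{align*}
for some constant $c$. We integrate in $t$. The boundary terms are bounded by
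$\|Bf\|_2\|f\|_2$, and the first estimate applies to $u$ and to
$u_t=-ie^{-itB}Bf$. Thus $\|w\nabla u\|_{L^2_tL^2_x}\lesssim\|f\|_{H^1}$, and
\eqref{Q} gives the second estimate. For $B_0$, the bounds on $wu$ and
$w\nabla u$ are the case $A=0$, $V=0$, and we use \eqref{Q} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KG}]
The operator $B_0^{-1}B$ is bounded on $H^1$, and it extends boundedly to $L^2$
as the adjoint of $BB_0^{-1}$. We split the flow into half waves:
\[
e^{-itB}=\sum_\pm e^{\mp itB_0}\Omega_\pm(t),\qquad
\Omega_\pm(t)=\tfrac12e^{\pm itB_0}(1\pm B_0^{-1}B)e^{-itB}.
\]
By Theorem \ref{transfer}, Proposition \ref{freeKG} and Lemma \ref{interp}, it is
enough to show that $\Omega_\pm$ are $V^2$-families on $L^2$ and on $H^1$.

Let $f\in H^2$, $u=e^{-itB}f$ and $v=\Omega_\pm(\cdot)f$. Then $v\in C^1(\R;H^1)$,
and $B^2-B_0^2=Q$ gives
\[
v'(t)=\mp\tfrac i2e^{\pm itB_0}B_0^{-1}Qu(t).
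\]
By Lemma \ref{LED} for $B_0$, the bounded operators $w$ and $Y=w^{-1}QB_0^{-1}$
are $(\pm B_0)$-smooth. The symmetry of $Q$ gives $B_0^{-1}Qu=Y^*wu$. Hence
\[
v'=\mp\tfrac i2e^{\pm itB_0}Y^*(wu),\qquad
(B_0v)'=\mp\tfrac i2e^{\pm itB_0}w\,(w^{-1}Qu).
\]
Lemma \ref{duhamel} and Lemma \ref{LED} for $B$ now give
$\|v\|_{V^2}\lesssim\|f\|_2$ and $\|B_0v\|_{V^2}\lesssim\|f\|_{H^1}$, with the
variations measured in $L^2$. These are the two required bounds.
\end{proof}

\subsection{\textbf{Dirac equation}}

Let $H$ be as in Theorem \ref{Dirac}, and set $H_0=H-V$ and
$w=\langle x\rangle^{-1}$. Then $H_0^2=\langle D\rangle^2$, so
$\|H_0u\|_2=\|u\|_{H^1}$ and $D(H)=D(H_0)=H^1$. We use the result of
D'Ancona-Fanelli \cite[Theorem 1.6]{DF} that $w$ is $H_0$-smooth and, for small
$\delta$, also $H$-smooth.

\begin{proof}[Proof of Theorem \ref{Dirac}]
Set $\Omega(t)=e^{itH_0}e^{-itH}$. For $f\in H^1$ let $u=e^{-itH}f$ and
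$v=\Omega(\cdot)f$. Since $V$ is bounded on $H^1$, we have $v\in C^1(\R;H^1)$ and
\[
v'=-ie^{itH_0}w\,(w^{-1}Vu),\qquad (H_0v)'=-ie^{itH_0}w\,(w^{-1}H_0Vu).
\]
Write $Vu=W(wu)$, where $W=w^{-1}V$ satisfies $|W|+|\nabla W|\lesssim w$. Then
$\|w^{-1}Vu\|_2\lesssim\|wu\|_2$ and
\[
\|w^{-1}H_0Vu\|_2\lesssim\|wu\|_{H^1}=\|H_0(wu)\|_2\lesssim\|wHu\|_2+\|wu\|_2 .
\]
Since $Hu=e^{-itH}Hf$ and $w$ is $H$-smooth, the $L^2_t$ norms of these two
quantities are $\lesssim\|f\|_2$ and $\lesssim\|f\|_{H^1}$ respectively. By
Lemmas \ref{duhamel} and \ref{interp}, $\Omega$ is a $V^2$-family on
$H^s(\R^3;\C^4)$.

The spectral projections $\Pi_\pm=\frac12(1\pm\langle D\rangle^{-1}H_0)$ of $H_0$
are bounded on $H^s$, and
\[
e^{-itH}=\sum_\pm e^{\mp it\langle D\rangle}\Pi_\pm\Omega(t).
\]
Each of the four components of $\Pi_\pm\Omega(t)$ is a $V^2$-family from
$H^s(\R^3;\C^4)$ to $H^s(\R^3)$. We apply Theorem \ref{transfer} and Proposition
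\ref{freeKG} to each of them and add the resulting estimates.
\end{proof}

\end{document}
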